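\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\swapnumbers
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\para}{\par\medskip\noindent\refstepcounter{Theorem}\textbf{\theTheorem.}\ }

\newcommand{\bM}{\overline{M}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\vol}{\mathsf{vol}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Res}{Res}

\title{Holomorphic forms of degree at most 22\\ on moduli spaces of stable curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that $\bM_{3,n}$ carries no holomorphic forms of positive degree at
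most $20$. This settles a conjecture of Canning-Larson-Payne-Willwacher, on
which their description of holomorphic $19$- and $20$-forms was conditional.

We then complete the classification of holomorphic forms of degree at most
$22$ on $\bM_{g,n}$, for all $g$ and $n$. There is one family in genus three
in each of the degrees $21$ and $22$, and there are none in genus $g\geq 4$.
The proof uses an analogue of the operator of C\u ald\u araru-Costello-Tu which turns
outputs into inputs.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\para
The purpose of this paper is to compute the spaces of holomorphic forms
$H^{k,0}(\bM_{g,n})$ on the moduli spaces of stable curves for $k\leq 22$.
This is the range of weights in which Chenevier-Lannes~\cite{CheLan} classified
the level one automorphic representations that are expected to govern the
cohomology of $\bM_{g,n}$.

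\para
In genus $g\leq 2$ holomorphic forms of all degrees are described by elliptic
and Siegel cusp forms, see~\cite[Section 3]{CLPW}. For arbitrary genus, the
degrees $k\leq 12$ were treated by Canning-Larson-Payne~\cite{CLP}. Later work
of these authors, Fontanari, and Willwacher culminated
in~\cite[Theorem 1.1]{CLPW}, which covers $k\leq 18$. In this range there are
no forms of positive degree in genus $g\geq 3$.

The next two degrees depend on the following prediction. It is based on point
counts of Bergstr\"om-Faber which extend those in~\cite{BerFab}.

\medskip\noindent
{\bf Conjecture} (\cite[Conjecture 1.2]{CLPW}).
{\em $H^{19,0}(\bM_{3,15})=0$ and $H^{20,0}(\bM_{3,16})=0$.}
\medskip

Assuming it, \cite[Theorem 1.3]{CLPW} describes all forms of degrees $19$ and
$20$; the statement for degree $20$ is due to Fontanari.

\para
The method of~\cite{CLPW} is an induction on $g$ and $n$ in the style of
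Arbarello-Cornalba~\cite{ArbCor}, whose base cases come from the existence of
rational curves on $\bM_{g,n}$. It stops at $\bM_{3,15}$ and $\bM_{3,16}$
because these spaces are of general type (de Preter; see~\cite[Section
1]{CLPW}).

The space $\bM_3$ is still covered by rational curves, and the leading term of
a form on $\bM_{3,n}$ is a section of a vector bundle on $\bM_3$. This bundle
is positive on pencils of quartics, so no conclusion follows directly. It
becomes negative if the section is known to vanish at the $27$ nodal members of
the pencil. The problem is therefore to control the pull-back of forms along
the self-sewing map
\[ \xi:\bM_{g-1,n+2}\to\bM_{g,n}. \]

\para
The idea for doing so has an analogue in the work of C\u ald\u
araru-Costello-Tu~\cite{CCT} on string vertices. There the marked points are
divided into inputs and outputs. An annulus whose two ends are interchangeable
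can be attached along both ends, which gives self-sewing, or along just one,
which gives an operator $\iota$ turning an output into an input. By means of
$\iota$, calculations are moved to surfaces with at least one input, where they
can be carried out.

We call a marked point an {\em input} for a term of a holomorphic form if the
differential of the point appears in that term. Attaching an annulus which
carries an input to one branch of a node turns that branch into an input. The
symmetry of the annulus shows that the result is the same for the two branches.
This identity (Proposition~\ref{prop:iota}) kills the terms of $\xi^*\omega$ in
which some branch is an output. We kill the remaining term by degenerating the
node to a cusp. No theorem of~\cite{CCT} is
needed.

Write $V_\lambda$ for the irreducible representation of a symmetric group
attached to a partition $\lambda$. Our main results are as follows.

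\para {\bf Theorem A.}
{\em Let $g\geq 3$, $n\geq 0$, and $0<k\leq 22$. Then
\[ H^{k,0}(\bM_{g,n})=0 \]
unless $g=3$ and $k\in\{21,22\}$. In these two cases there are isomorphisms of
$\Sigma_n$-representations
\begin{align*}
H^{21,0}(\bM_{3,n}) &\cong
  \Ind_{\Sigma_{15}\times\Sigma_{n-15}}^{\Sigma_n}
  \big(V_{(3,3,3,3,3)}\boxtimes\C\big),\\
H^{22,0}(\bM_{3,n}) &\cong
  \Ind_{\Sigma_{16}\times\Sigma_{n-16}}^{\Sigma_n}
  \big(V_{(3,3,3,3,1,1,1,1)}\boxtimes\C\big),
\end{align*}
where the right hand sides are zero for $n<15$ and $n<16$, respectively.}

\para {\bf Remark.}
The conjecture is a special case of Theorem A, so~\cite[Theorem 1.3]{CLPW}
holds unconditionally. There are no forms of positive even degree in genus
$g\leq 2$. Hence $22$ is the smallest positive even degree of a holomorphic
form on any $\bM_{g,n}$, and it occurs only in genus three. We make no claims
about other Hodge types.

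\para {\bf Theorem B.}
{\em For every $k>0$ and $n\geq 0$ the map
$\xi^*:H^{k,0}(\bM_{3,n})\to H^{k,0}(\bM_{2,n+2})$ is zero.}

\para
Several of our ingredients have been used before. Relations coming from stable
graphs with two edges are the basis of~\cite{ArbCor}, \cite{CLP}
and~\cite{CLPW}. Splitting the half-edges at a vertex into two types is how
Payne-Willwacher~\cite{PayWil} handle forms in genus one. Testing sections on
pencils is the slope argument of Harris-Morrison~\cite{HarMor}. The dictionary
between modular forms of genus three and concomitants of quartics is due to
Cl\'ery-Faber-van der Geer~\cite{CFG}, and the non-vanishing of
$H^{21,0}(\bM_{3,15})$ was deduced from their work in~\cite{CLPW}. The new
contributions are the vanishing of $\xi^*$ and the upper bounds that follow
from it.

\para {\bf Standing assumptions.}\label{para:standing}
We work over $\C$, and moduli spaces are stacks. Marked points are indexed by a
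finite set $S$, and we write
\[ F^k(g,S)=H^0(\bM_{g,S},\Omega^k)=H^{k,0}(\bM_{g,S}). \]
The Hodge bundle is denoted by $\E$.

We use three standard properties of holomorphic forms on smooth proper
varieties or Deligne-Mumford stacks.
\begin{itemize}
\item[--] Their pull-backs along rational maps from smooth varieties are
holomorphic. In particular unirational spaces have no forms of positive degree.
\item[--] Their traces along dominant, generically finite rational maps are
holomorphic.
\item[--] A non-zero form has a non-zero cohomology class on every dense
Zariski open subset~\cite{Del}.
\end{itemize}
From earlier work on $\bM_{g,n}$ we need the following two
statements~\cite[Theorem 1.1 and Section 3]{CLPW}.
\begin{itemize}
\item[(a)] If $0<k\leq 11$ then $F^k(g,S)=0$, unless $g=1$ and $k=11$.
\item[(b)] If $k>0$ is even then $F^k(2,S)=0$. If $k$ is odd then $F^k(2,S)$ is
the direct sum of the pull-backs of the spaces $F^k(2,A)$, over the subsets
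$A\subset S$ with $|A|=k-3$.
\end{itemize}

\section{Inputs, outputs, and the relabeling operator}
\label{sec:iota}

In this section we attach to a holomorphic form a leading term, its symbol,
which divides the marked points into inputs and outputs. We show that outputs
can be discarded. We then define the operator $\iota$ and prove the identity it
satisfies on the image of $\xi^*$.

\para {\bf The symbol of a form.}\label{para:symbol}
Let $g\geq 2$, and let $\pi:X_S\to M_g$ be the fiber power of the universal
curve indexed by $S$. It contains $M_{g,S}$ as a dense open subset, so every
$\omega\in F^k(g,S)$ defines a holomorphic form on $X_S$. Filter
$\Omega^k_{X_S}$ by the subbundles
$L^p=\pi^*\Omega^p_{M_g}\wedge\Omega^{k-p}_{X_S}$. By the K\"unneth formula
\[ \pi_*(L^p/L^{p+1})=\bigoplus_{A\subset S,\ |A|=k-p}
   \Omega^p_{M_g}\otimes\E^{\otimes A}. \]
Since one-forms anticommute, a permutation of the points in $A$ acts on
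$\E^{\otimes A}$ by permuting the factors and multiplying by its sign.

For $\omega\neq 0$ let $p$ be the largest integer with $\omega\in L^p$. We call
$p$ the {\em base degree} of $\omega$, and $r=k-p$ its {\em number of inputs}.
The image of $\omega$ in $L^p/L^{p+1}$ is its {\em symbol}. It is a collection
of sections
\[ \phi_A\in H^0(M_g,\Omega^p_{M_g}\otimes\E^{\otimes A}),\qquad |A|=r, \]
not all zero. The points of $A$ are the inputs of $\phi_A$, and the other
points are its outputs. Note that $p\leq 3g-3$.

\begin{Lemma}\label{lem:outputs}
Let $g\geq 3$, and let $\phi_A\neq 0$ be a component of the symbol of
$\omega\in F^k(g,S)$. Then there is a form in $F^k(g,A)$ whose symbol is
$\phi_A$.
\end{Lemma}

\begin{proof}
Choose a smooth variety $B$ with a map to $M_{g,S\setminus A}$ such that
$B\to M_g$ is dominant and generically finite, of degree $e$. Put
$Z=X_A\times_{M_g}B$. There is a rational map $Z\dashrightarrow M_{g,S}$, and
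the projection $Z\to X_A$ is generically finite of degree $e$. Pull $\omega$
back to a smooth compactification of $Z$ and take its trace. This gives an
element of $F^k(g,A)$.

On $Z$ the positions of the points in $S\setminus A$ are functions on the base.
Hence the components $\phi_{A'}$ with $A'\neq A$ pull back into $L^{p+1}$, and
the symbol of the trace is $e\,\phi_A$.
\end{proof}

\para {\bf Degrees of top type.}\label{para:top}
We say that $k>0$ is {\em of top type in genus $h$} if, for every $S$, all
non-zero forms in $F^k(h,S)$ have base degree $3h-3$. In this case put
$r=k-3h+3$. Every $\alpha\in F^k(h,S)$ then has a unique expression
\begin{equation}\label{eq:decomp}
 \alpha=\sum_{A\subset S,\ |A|=r}\alpha_A,
\end{equation}
where $\alpha_A$ is the pull-back of a form of top degree on $\bM_{h,A}$.
Indeed, $L^{3h-2}=0$, so forms are determined by their symbols. The existence
of the $\alpha_A$ follows from Lemma~\ref{lem:outputs} if $h\geq 3$. For $h=2$
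it is~(\ref{para:standing})(b), which also shows that every $k>0$ is of top
type in genus two.

\para {\bf The operator $\iota$.}
Assume that $k$ is of top type in genus $h$, and let $T=S\sqcup\{x,y\}$. For
$b\in S$ define
\[ \iota_{b,x}:F^k(h,T)\to F^k(h,T\setminus b) \]
on the summands of~\eqref{eq:decomp} as follows. If $b\in A$ and $x\notin A$,
it renames the point $b$ of $\alpha_A$ as $x$. Otherwise it sends $\alpha_A$ to
zero. Thus it turns the output $x$ into an input, using up the input $b$.
Define $\iota_{b,y}$ in the same way.

Let $\xi:\bM_{h,T}\to\bM_{h+1,S}$ be the map which glues $x$ to $y$.

\begin{Proposition}\label{prop:iota}
Let $\alpha=\xi^*\omega$ with $\omega\in F^k(h+1,S)$. Then $\alpha$ is
invariant under the exchange of $x$ and $y$, and for every $b\in S$
\[ \iota_{b,x}\,\alpha=\iota_{b,y}\,\alpha. \]
\end{Proposition}

\begin{proof}
The first statement holds because $\xi$ is invariant under the exchange.

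Let $j_x:\bM_{h,T\setminus b}\to\bM_{h,T}$ attach at the point $x$ a copy of
$\PP^1$ carrying the markings $b$ and $x$. We compute $j_x^*\alpha_A$ by
composing $j_x$ with the forgetful map to $\bM_{h,A}$.
\begin{itemize}
\item[--] If $b\notin A$ the composite is the forgetful map, and we get
$\alpha_A$.
\item[--] If $b\in A$ and $x\notin A$ we get $\alpha_A$ with $b$ renamed $x$.
\item[--] If $b,x\in A$ the composite lands in a boundary divisor of
$\bM_{h,A}$. We get zero because $\alpha_A$ has top degree.
\end{itemize}
Therefore
\[ j_x^*\alpha=\sum_{A\not\ni b}\alpha_A+\iota_{b,x}\,\alpha, \]
and the same formula holds with $y$ in place of $x$.

Both $\xi\circ j_x$ and $\xi\circ j_y$ join $x$ to $y$ by a copy of $\PP^1$
which carries $b$. The two maps are isomorphic, since an automorphism of
$\PP^1$ fixes $b$ and exchanges the two nodes. Hence
$j_x^*\alpha=j_y^*\alpha$.
\end{proof}

\begin{Lemma}\label{lem:twoinputs}
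In the situation of Proposition~\ref{prop:iota}, assume that $r>h$. Then
$\alpha_A=0$ unless $A$ contains both $x$ and $y$.
\end{Lemma}

\begin{proof}
Suppose first that $A\subset S$, and choose $b\in A$. Consider the summands
indexed by $(A\setminus b)\cup x$ in the identity of
Proposition~\ref{prop:iota}. On the left we find $\alpha_A$ with $b$ renamed
$x$. On the right we find zero, because $y$ is an input in every summand of
$\iota_{b,y}\,\alpha$. Thus $\alpha_A=0$.

Next let $A'\subset S$ have $r-1$ elements, and let $b\in A'$. Compare the
summands indexed by $(A'\setminus b)\cup\{x,y\}$. We find that
$\alpha_{A'\cup y}$ with $b$ renamed $x$ equals $\alpha_{A'\cup x}$ with $b$
renamed $y$. By the symmetry of $\alpha$, the form $\alpha_{A'\cup y}$ is
$\alpha_{A'\cup x}$ with $x$ renamed $y$. Together these statements say that
$\alpha_{A'\cup x}$ is invariant under the transposition of $b$ and $x$.

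This holds for all $b\in A'$, so $\alpha_{A'\cup x}$ is invariant under all
permutations of its inputs. By~(\ref{para:symbol}) its symbol takes values in
$\Omega^{3h-3}_{M_h}\otimes\wedge^r\E$. This bundle is zero, as $\E$ has rank
$h<r$. Hence $\alpha_{A'\cup x}=0$, and by symmetry $\alpha_{A'\cup y}=0$.
\end{proof}

\section{Self-sewing and cuspidal curves}
\label{sec:cusp}

In this section we show that the terms of $\xi^*\omega$ which survive
Lemma~\ref{lem:twoinputs} also vanish, and we prove Theorem B. The reason is
that the locus of nodal curves, parametrized by normalizations, fails to be
immersed at a cuspidal curve. This plays the role of the classical fact that
$\SL_2(\mathbb{Z})$ has no modular forms of weight two.

\para {\bf Pinching a divisor.}\label{para:pinch}
Let $h\geq 2$, and let $\mathcal{C}\to B$ be the universal curve over a small
open subset of Teichm\"uller space in genus $h$. We work on
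$\mathcal{C}^S\times_B\Sym^2_B\mathcal{C}$, in a small neighborhood $Y$ of a
point
\[ y_0=\big(C,(z_s)_{s\in S},2c_0\big), \]
where the points $z_s$ and $c_0$ are distinct. In a fiber coordinate $w$ near
$c_0$ the universal divisor has equation $(w-c)^2=t$. Its two points are
$x,y=c\pm\sqrt t$, and the diagonal $Y_0\subset Y$ is given by $t=0$.

The functions which are constant on this divisor are generated locally by
$u=(w-c)^2-t$ and $v=(w-c)u$. These satisfy
\[ v^2=u^3+tu^2. \]
Pinching the divisor to a point therefore gives a flat family over $Y$ of
$S$-pointed curves of arithmetic genus $h+1$. For $t\neq 0$ the fiber is
obtained by gluing $x$ to $y$. The fiber $C_0$ over $y_0$ has an ordinary cusp.

\begin{Lemma}\label{lem:cusp}
Let $\omega\in F^k(h+1,S)$. Then $\xi^*\omega$ descends to a holomorphic form
$\bar\alpha$ on $Y$. There is a tangent vector $\nu$ at $y_0$, with
$dt(\nu)=1$, whose contraction with $\bar\alpha$ is zero.
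\end{Lemma}

\begin{proof}
Let $U$ be the base of a miniversal deformation of the pointed curve $C_0$, and
let $f:Y\to U$ classify the family in~(\ref{para:pinch}). The space $U$ is
smooth, and the locus $U_0$ of cuspidal fibers is smooth of codimension two.
The fibers over $U\setminus U_0$ are stable, so $\omega$ pulls back to
$U\setminus U_0$. By Hartogs' theorem it extends to a holomorphic form
$\omega_U$ on $U$. We take $\bar\alpha=f^*\omega_U$. It remains to find $\nu$
in the kernel of $df$.

The tangent space of $U_0$ is the space $H^1(C_0,T_{C_0}(-\sum z_s))$ of
locally trivial first order deformations. It is the kernel of the map from the
tangent space of $U$ to $\C\{u,v\}/(v,u^2)$, the space of first order
deformations of the cusp. The local vector fields on $C_0$ are exactly those on
$C$ which vanish at $c_0$. Hence $df$ identifies the tangent space
$H^1(C,T_C(-c_0-\sum z_s))$ of $Y_0$ with that of $U_0$.

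The class of $\partial/\partial t$ in $\C\{u,v\}/(v,u^2)$ is $u^2=0$. So
$df(\partial/\partial t)$ is tangent to $U_0$. Subtracting from
$\partial/\partial t$ a suitable vector tangent to $Y_0$, we obtain $\nu$.
\end{proof}

\begin{Theorem}\label{thm:cuspidal}
Let $h\in\{2,3\}$, and let $k\geq 11$ be of top type in genus $h$. Then the map
\[ \xi^*:F^k(h+1,S)\to F^k(h,S\sqcup\{x,y\}) \]
is zero.
\end{Theorem}

\begin{proof}
Let $\alpha=\xi^*\omega$. We have $r=k-3h+3\geq 5>h$, so
Lemma~\ref{lem:twoinputs} applies. In local coordinates
\[ \alpha=\vol\wedge\sum_{A\subset S,\ |A|=r-2}
   \psi_A\;dz_A\wedge dx\wedge dy. \]
Here $\vol$ is a holomorphic volume form on $B$, $dz_A$ is the product of the
$dz_a$ for $a\in A$, and $\psi_A$ is the local expression of a section of
$\E^{\otimes A}\otimes\E\otimes\E$. Since $\alpha$ is symmetric in $x$ and $y$,
this section lies in $\E^{\otimes A}\otimes\wedge^2\E$.

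Consider the Wronskian map
\[ W:\wedge^2H^0(C,K_C)\to H^0(C,K_C^{\otimes 3}),\qquad
   W(\eta_1\wedge\eta_2)=\eta_1'\eta_2-\eta_1\eta_2'. \]
Applying it to the last two factors of $\psi_A$, we have
\[ \psi_A=2\sqrt t\,\big(W\psi_A+O(t)\big),\qquad
   dx\wedge dy=-\frac{dc\wedge dt}{\sqrt t}. \]
Therefore, at $y_0$,
\[ \bar\alpha=-2\,\vol\wedge\sum_A W\psi_A\;dz_A\wedge dc\wedge dt. \]
Contract this form with the vector $\nu$ of Lemma~\ref{lem:cusp}, and restrict
the result to the tangent space of $Y_0$. We obtain $W\psi_A=0$ at $y_0$, for
every $A$. The admissible points $y_0$ are dense in the diagonal, so $W\psi_A$
vanishes identically.

Finally, $W$ is injective for $h\leq 3$. Indeed, every element of
$\wedge^2H^0(C,K_C)$ is then decomposable, and two linearly independent
differentials have non-zero Wronskian. Thus all the $\psi_A$ vanish.
\end{proof}

\para {\bf Proof of Theorem B.}
For $k\leq 10$ there are no forms, by~(\ref{para:standing})(a). For $k\geq 11$
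apply Theorem~\ref{thm:cuspidal} with $h=2$; its hypothesis holds
by~(\ref{para:top}). \qed

\section{Pencils and forms in genus three}
\label{sec:pencils}

In this section we bound from below the degree of a form killed by $\xi^*$, in
genus three, four and five. We then determine the forms of degree at most $22$
in genus three.

Let $M_g'\subset\bM_g$ be the open substack of irreducible curves with at most
one node. Let $\Delta_0\subset M_g'$ be the divisor of nodal curves, and put
$\Omega^p_{\log}=\Omega^p_{M_g'}(\log\Delta_0)$. Recall that $\Omega^1_{\log}$
is the direct image of the square of the relative dualizing sheaf.

\begin{Lemma}\label{lem:vanish}
Let $\omega\in F^k(g,S)$ have base degree $p$, and assume that $\xi^*\omega=0$.
Then every component $\phi_A$ of its symbol extends to a section of
$\Omega^p_{\log}\otimes\E^{\otimes A}(-\Delta_0)$ on $M_g'$.
\end{Lemma}

\begin{proof}
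Let $X^\circ\subset\bM_{g,S}$ be the locus of irreducible pointed curves with
at most one node. It is smooth over $M_g'$. Let $q$ be a local equation of
$\Delta_0$, and let $D\subset X^\circ$ be the divisor $q=0$. The map $\xi$ is
an \'etale double cover over $D$, so $\omega$ restricts to zero on $D$. Hence
locally
\[ \omega=q\,\eta+dq\wedge\eta'=q\Big(\eta+\frac{dq}{q}\wedge\eta'\Big) \]
with $\eta$, $\eta'$ holomorphic. Thus $\omega/q$ is a section of
$\Omega^k_{X^\circ}(\log D)$.

The filtration $L^\bullet$ extends to a filtration of this bundle by
subbundles, with graded pieces
$\Omega^p_{\log}\otimes\Omega^{k-p}_{X^\circ/M_g'}$. It follows that $\phi_A/q$
is regular as a section of $\Omega^p_{\log}\otimes\Omega^{k-p}_{X^\circ/M_g'}$.
A non-zero vector in a fiber of $\E^{\otimes A}$ gives a non-zero form on the
corresponding fiber of $X^\circ$, also over $\Delta_0$. So $\phi_A/q$ has no
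pole as a section of $\Omega^p_{\log}\otimes\E^{\otimes A}$.
\end{proof}

\para {\bf Three pencils.}\label{para:pencils}
A general curve $C$ of genus $3$, $4$ or $5$ is a very ample divisor on a
smooth rational surface $R$, as in the following table. A Lefschetz pencil in
$|C|$ has $\delta=e(R)+C^2+4(g-1)$ nodal members, where $e$ is the Euler
characteristic.
\[
\begin{array}{c|c|c|c|c}
 g & R & C & 2K_R+C & \delta\\ \hline
 3 & \PP^2 & \cO(4) & \cO(-2) & 27\\
 4 & \PP^1\times\PP^1 & \cO(3,3) & \cO(-1,-1) & 34\\
 5 & \text{quartic del Pezzo} & -2K_R & \cO & 40
\end{array}
\]
The nodal members are irreducible. Otherwise we would have $C\sim D+D'$ with
$D\cdot D'=1$, which is clearly impossible for $g=3,4$. For $g=5$ the integer
$m=-K_R\cdot D$ would satisfy $1\leq m\leq 7$ and $D^2=2m-1$, contradicting the
Hodge index inequality $4D^2\leq m^2$. The pencil thus gives a map
$\PP^1\to M_g'$, on which $\Delta_0$ has degree $\delta$.

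The total space of the pencil is a divisor of class $C\boxtimes\cO(1)$ in
$R\times\PP^1$. Its relative dualizing sheaf is the restriction of
$(K_R+C)\boxtimes\cO(1)$. Therefore $\E$ pulls back to $\cO(1)^{\oplus g}$.
Since $H^1(R,2K_R+C)=0$, we also have an exact sequence on $\PP^1$
\[ 0\to H^0(2K_R+C)\otimes\cO(1)\to H^0(2K_R+2C)\otimes\cO(2)\to
   \Omega^1_{\log}|_{\PP^1}\to 0. \]
For $g=3,4$ the last term is $\cO(2)^{\oplus(3g-3)}$. For $g=5$ it has rank
$12$ and degree $25$, and all its summands have degree at least two. So it is
$\cO(3)\oplus\cO(2)^{\oplus 11}$.

\begin{Proposition}\label{prop:slope}
Let $\omega\in F^k(g,S)$ be a non-zero form of base degree $p$ with
$\xi^*\omega=0$. Then $k+p\geq 27$, $34$, $39$ for $g=3$, $4$, $5$,
respectively. In particular $k\geq 21$, $25$, $27$ in these three cases.
\end{Proposition}

\begin{proof}
Choose a component $\phi_A\neq 0$ of the symbol, and a pencil through a curve
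at which $\phi_A$ does not vanish. By Lemma~\ref{lem:vanish} the pull-back of
the bundle $\Omega^p_{\log}\otimes\E^{\otimes A}(-\Delta_0)$ to $\PP^1$ has a
non-zero section. By~(\ref{para:pencils}) its summands have degree at most
$2p+(k-p)-\delta$ for $g=3,4$, and at most one more than this for $g=5$. This
proves the first statement. The second follows from $p\leq 3g-3$.
\end{proof}

Theorem B and Proposition~\ref{prop:slope} show that $F^k(3,S)=0$ for
$0<k\leq 20$. This proves the conjecture stated in the introduction. They also
show that a non-zero form of degree $21$ has base degree $6$, and that one of
degree $22$ has base degree $5$ or $6$.

\para {\bf Symbols as concomitants.}\label{para:conc}
Let $V=\C^3$, and let $Q\subset\Sym^4V^*$ be the set of irreducible quartics
with at most one node. Its complement has codimension at least two. Over $Q$
the Hodge bundle is trivialized, $\SL(V)$-equivariantly, by
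\[ V^*\ni\ell\mapsto\Res\frac{\ell\,\Theta}{f},\qquad f\in Q, \]
where $\Theta$ is the Euler two-form. Moreover $\Omega^1_{\log}=\Sym^2\E$ over
$Q$.

A component of the symbol of a form in genus three is thus an
$\SL(V)$-equivariant polynomial map
\[ \phi_A:\Sym^4V^*\to\wedge^p(\Sym^2V^*)\otimes(V^*)^{\otimes A}. \]
Rescaling $f$ shows that it is homogeneous of degree $2p+|A|=k+p$. By Theorem B
and Lemma~\ref{lem:vanish} it is divisible by the discriminant, an invariant of
degree $27$. The quotient is an equivariant map of degree $k+p-27$.

\begin{Lemma}\label{lem:five}
No form of degree $22$ in genus three has base degree $5$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:outputs} we may assume that $S=A$ has $17$ elements. We have
$\wedge^5(\Sym^2V^*)\cong\Sym^2V$ as representations of $\SL(V)$.
By~(\ref{para:conc}) the symbol is the product of the discriminant with an
$\SL(V)$-invariant tensor
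\[ \tau\in\Sym^2V\otimes(V^*)^{\otimes 17}. \]

The symbol lifts to a section of $L^5/L^7$. So it is killed by the connecting
map $\pi_*(L^5/L^6)\to R^1\pi_*(L^6/L^7)$, which is the cup product with the
Kodaira-Spencer class~\cite[Section 1.4]{Kat}. Under the K\"unneth
decomposition this map has one component for each $a\in A$. That component
applies, in the factor $a$, the map
$\E\to\Omega^1_{M_3}\otimes\E^\vee=\Sym^2\E\otimes\E^\vee$ adjoint to
multiplication. Hence the contraction of $\tau$ between $\Sym^2V$ and any one
of the $17$ factors $V^*$ is zero.

Let $e_{ij}$ be the standard basis of $\mathfrak{gl}(V)$. Write $e'_{ij}$ and
$e''_{ij}$ for its actions on $\Sym^2V$ and on $(V^*)^{\otimes 17}$. On
$V\otimes V^*$ the operator $\sum e_{ij}\otimes e_{ji}$ factors through the
contraction. Therefore $\sum e'_{ij}e''_{ji}\,\tau=0$.

On the other hand $\tau$ is $\SL(V)$-invariant, and the identity matrix acts on
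it by $2-17=-15$. So $(e'_{ji}+e''_{ji})\tau=-5\delta_{ij}\tau$. On $\Sym^2V$
we have $\sum e'_{ii}=2$ and $\sum e'_{ij}e'_{ji}=8$. It follows that
\[ 0=\sum_{i,j}e'_{ij}\big(-5\delta_{ij}-e'_{ji}\big)\tau=-18\,\tau. \]
The symbol is zero, a contradiction.
\end{proof}

\begin{Theorem}\label{thm:three}
Theorem A holds for $g=3$. Every $k$ with $0<k\leq 22$ is of top type in genus
three.
\end{Theorem}

\begin{proof}
The second statement follows from Theorem B, Proposition~\ref{prop:slope} and
Lemma~\ref{lem:five}. By~\eqref{eq:decomp} it remains to compute the spaces of
top degree forms $H^{21,0}(\bM_{3,15})$ and $H^{22,0}(\bM_{3,16})$. Dividing
the symbol by the discriminant embeds them in
\[ \big((V^*)^{\otimes 15}\big)^{\SL(V)}\qquad\text{and}\qquad
   \Hom_{\SL(V)}\big(\Sym^4V^*,(V^*)^{\otimes 16}\big). \]
By Schur-Weyl duality these spaces are $V_{(5,5,5)}$ and $V_{(8,4,4)}$ under
permutation of the tensor factors. The sign in~(\ref{para:symbol}) replaces the
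two partitions by their transposes, which are the ones in Theorem A. Both
representations are irreducible, so it suffices to exhibit a non-zero form in
each case.

Away from the hyperelliptic locus the Torelli map is \'etale, and the canonical
bundle of $M_3$ is $(\det\E)^{4}$. On this open set a section $\phi$ of
$(\det\E)^4\otimes\E^{\otimes A}$ defines a form of top degree on $X_A$. Such a
form extends to $\bM_{3,A}$ if it is square integrable. Its squared $L^2$ norm
is a constant times the integral of the squared Hodge norm of $\phi$ against
the Siegel volume form, whose total mass is finite. So it is enough that the
Hodge norm of $\phi$ be bounded.

We use two known modular forms, see~\cite{CFG}. The first is the section
$\chi_9$ of $(\det\E)^9$ on $M_3$ whose square is the pull-back of the Siegel
cusp form $\chi_{18}$. The second is the non-zero Siegel cusp form
$\chi_{4,0,8}$, a section of $\Sym^4\E\otimes(\det\E)^8$. Cusp forms have
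bounded Hodge norm. Since $(\det\E)^5$ is a summand of $\E^{\otimes 15}$, and
$\Sym^4\E\otimes(\det\E)^4$ is a summand of $\E^{\otimes 16}$, we obtain the
required forms.
\end{proof}

\section{Vanishing in higher genus}
\label{sec:higher}

In this section we finish the proof of Theorem A. Genus four and five are
covered by the pencils of Section~\ref{sec:pencils}. In genus $g\geq 6$ we
bound the number of inputs, and this reduces the problem to moduli spaces that
are known to be unirational.

The bound is a version for base degrees of the vanishing result used
in~\cite{ArbCor}. We detect the Leray filtration on affine subvarieties, as
in~\cite{Ara}.

\begin{Lemma}\label{lem:vcd}
Let $g\geq 2$, and let $\omega\in F^k(g,S)$ be a non-zero form which pulls back
to zero on the normalization of the boundary of $\bM_{g,S}$. Then its base
degree satisfies $p\geq 2g-1$.
\end{Lemma}

\begin{proof}
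A cohomology class on a smooth proper space which vanishes on a resolution of a
closed subset vanishes on that subset~\cite[III, Proposition 8.2.7]{Del}. Hence
the class of $\omega$ comes from $H^k_c(M_{g,S})$. Extend by zero to $X_S$ and
then forget supports. We obtain a class $\gamma\in H^k(X_S)$ which comes from
$H^k_c(X_S)$ and agrees with $[\omega]$ on $M_{g,S}$.

By Harer~\cite{Har} the virtual cohomological dimension of $M_g$ is $4g-5$.
Poincar\'e duality then gives $H^i_c(M_g,\mathbb{V})=0$ for $i<2g-1$ and every
complex local system $\mathbb{V}$. Since $\pi$ is smooth and proper, $\gamma$
lies in step $2g-1$ of the Leray filtration of $\pi$.

Suppose that $p<2g-1$. Choose a smooth affine variety $B$ of dimension $p$,
with a map to $M_g$ under which some component of the symbol pulls back to a
non-zero $\E^{\otimes A}$-valued $p$-form. Local systems on $B$ have no
cohomology above degree $p$, so $\gamma$ pulls back to zero on
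$X_S\times_{M_g}B$. But the pull-back of $\omega$ to $M_{g,S}\times_{M_g}B$ is
a non-zero form which extends to a smooth compactification.
By~(\ref{para:standing}) its class is not zero, a contradiction.
\end{proof}

\para {\bf Unirationality.}\label{para:unirat}
We shall use the fact that $M_{g,n}$ is unirational for $6\leq g\leq 11$ and
$n\leq 23-2g$, that is, in the range
\[
\begin{array}{c|cccccc}
 g & 6 & 7 & 8 & 9 & 10 & 11\\ \hline
 n\leq & 11 & 9 & 7 & 5 & 3 & 1
\end{array}
\]
This is due to Logan~\cite{Log} for $6\leq g\leq 9$, to
Ballico-Casnati-Fontanari~\cite{BCF} for $g=10$, and to Barros~\cite{Bar} for
$g=11$.

\para {\bf Proof of Theorem A.}
The case $g=3$ is Theorem~\ref{thm:three}. By~(\ref{para:standing})(a) we may
assume that $11\leq k\leq 22$. We prove by induction on $g\geq 4$ that
$F^k(g,S)=0$ for all $S$.

First, $\xi^*$ vanishes on $F^k(g,S)$. For $g=4$ this follows from
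Theorems~\ref{thm:cuspidal} and~\ref{thm:three}. For $g\geq 5$ its target is
zero by induction. Proposition~\ref{prop:slope} now settles the cases $g=4$ and
$g=5$.

Let $g\geq 6$. Suppose that there is a non-zero form $\omega\in F^k(g,S)$, and
choose one with $n=|S|$ minimal. By Lemma~\ref{lem:outputs} it has $n$ inputs,
so its base degree is $p=k-n$. We claim that $\omega$ pulls back to zero on
every boundary divisor. The divisor of non-separating nodes has just been
treated. The others are images of products
\[ \bM_{h,S'\sqcup x}\times\bM_{g-h,S''\sqcup y}. \]
If one factor has genus zero it carries no forms of positive degree, and the
other factor has fewer than $n$ marked points. The pull-back then vanishes by
minimality.

If both genera are positive, consider the K\"unneth component of bidegree
$(k',k'')$.
\begin{itemize}
\item[--] Suppose that $k',k''>0$. By~(\ref{para:standing})(a) the component
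can be non-zero only if $k'=k''=11$ and both genera are one. This is impossible
for $g\geq 6$.
\item[--] Suppose that $k''=0$. The component is computed by fixing any point
of the second factor. Choose a curve with a non-separating node. The resulting
map from the first factor to $\bM_{g,S}$ factors through $\xi$, so the
component is zero. The case $k'=0$ is the same.
\end{itemize}
This proves the claim.

Lemma~\ref{lem:vcd} now gives $n=k-p\leq 23-2g$. In particular $g\leq 11$, and
$M_{g,n}$ is unirational by~(\ref{para:unirat}). So it carries no holomorphic
$k$-form, a contradiction. \qed

\begin{thebibliography}{99}

\bibitem{Ara} D.~Arapura, {\em The Leray spectral sequence is motivic},
Invent. Math. 160 (2005).

\bibitem{ArbCor} E.~Arbarello, M.~Cornalba, {\em Calculating cohomology groups
of moduli spaces of curves via algebraic geometry}, Publ. Math. IH\'ES 88
(1998).

\bibitem{BCF} E.~Ballico, G.~Casnati, C.~Fontanari, {\em On the birational
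geometry of moduli spaces of pointed curves}, Forum Math. 21 (2009).

\bibitem{Bar} I.~Barros, {\em Geometry of the moduli space of $n$-pointed K3
surfaces of genus 11}, Bull. Lond. Math. Soc. 50 (2018).

\bibitem{BerFab} J.~Bergstr\"om, C.~Faber, {\em Cohomology of moduli spaces via
a result of Chenevier and Lannes}, \'Epijournal G\'eom. Alg\'ebrique 7 (2023).

\bibitem{CCT} A.~C\u ald\u araru, K.~Costello, J.~Tu, {\em Categorical
enumerative invariants, I: String vertices}, arXiv preprint (2020).

\bibitem{CLP} S.~Canning, H.~Larson, S.~Payne, {\em The eleventh cohomology
group of $\overline{\mathcal M}_{g,n}$}, Forum Math. Sigma 11 (2023).

\bibitem{CLPW} S.~Canning, H.~Larson, S.~Payne, T.~Willwacher, {\em
$\mathbf{FA}$-modules of holomorphic forms on $\overline{\mathcal M}_{g,n}$},
arXiv:2509.08774.

\bibitem{CheLan} G.~Chenevier, J.~Lannes, {\em Automorphic forms and even
unimodular lattices}, Springer (2019).

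\bibitem{CFG} F.~Cl\'ery, C.~Faber, G.~van der Geer, {\em Concomitants of
ternary quartics and vector-valued Siegel and Teichm\"uller modular forms of
genus three}, Selecta Math. 26 (2020).

\bibitem{Del} P.~Deligne, {\em Th\'eorie de Hodge II, III}, Publ. Math. IH\'ES
40 (1971) and 44 (1974).

\bibitem{Har} J.~Harer, {\em The virtual cohomological dimension of the mapping
class group of an orientable surface}, Invent. Math. 84 (1986).

\bibitem{HarMor} J.~Harris, I.~Morrison, {\em Slopes of effective divisors on
the moduli space of stable curves}, Invent. Math. 99 (1990).

\bibitem{Kat} N.~Katz, {\em Algebraic solutions of differential equations
($p$-curvature and the Hodge filtration)}, Invent. Math. 18 (1972).

\bibitem{Log} A.~Logan, {\em The Kodaira dimension of moduli spaces of curves
with marked points}, Amer. J. Math. 125 (2003).

\bibitem{PayWil} S.~Payne, T.~Willwacher, {\em Weight 11 compactly supported
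cohomology of moduli spaces of curves}, arXiv:2302.04204.

\end{thebibliography}

\end{document}
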